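# Cyclic Subsets and the Circumference of Regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $\operatorname{Cyc}(G)$ for the number of vertex sets of a graph $G$ that span a cycle, and $\operatorname{circ}(G)$ for the length of a longest cycle. Following a question of Erdős and Faudree, sharp lower bounds for $\operatorname{Cyc}(G)$ in regular graphs of linear degree were found by Draganić, Keevash and Müyesser, and by Liu, Niu, Wang and Yan.

We determine the exponential rate of $\operatorname{Cyc}(G)$ for every regular graph of large degree. There is an absolute constant $\gamma>0$ such that every $n$-vertex $d$-regular graph with $d$ sufficiently large satisfies
$$\bigl|\log_2\operatorname{Cyc}(G)-\operatorname{circ}(G)\bigr|\le n/d^{\gamma}.$$
No density or expansion is assumed, and $d$ may be constant. In particular, Hamiltonian $d$-regular graphs have $2^{(1-o(1))n}$ cyclic subsets as $d\to\infty$. We also show that a random subset of a longest cycle is close to a cyclic subset, count cyclic subsets by approximate size, and prove that Hamiltonian $d$-regular graphs have $((1+o(1))d/e)^n$ cycles.

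## 1. Introduction

Conditions that force one Hamilton cycle often force many cycles. One way to measure this is to count the vertex sets that carry a cycle. A set $S\subseteq V(G)$ is *cyclic* if $G[S]$ is Hamiltonian, and $\operatorname{Cyc}(G)$ is the number of cyclic sets. As in [18], the empty set, single vertices and edges also count as cyclic; this convention does not affect our results.

Earlier work bounds $\operatorname{Cyc}(G)$ in terms of degrees. Kim, Liu, Sharifzadeh and Staden [14] proved, for large $d$, the conjecture of Komlós that $K_{d+1}$ has the fewest cyclic subsets among graphs of minimum degree $d$. Erdős and Faudree asked whether a positive proportion of all subsets are cyclic in an $(m+1)$-regular graph on $2m$ vertices, and Draganić, Keevash and Müyesser [6] showed that they are.

Liu, Niu, Wang and Yan [18] then went below Dirac's threshold. For $d$-regular graphs with $\Omega(n)\le d<n/2$ and $q=\lfloor n/(d+1)\rfloor\ge2$, they proved the staircase bound $\operatorname{Cyc}(G)\ge(q-o(1))2^{n/q}$. For $d=n/2$ they proved $\operatorname{Cyc}(G)\ge2^{(1-o(1))n}$.

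In these results on regular graphs, the exponent is the length of the cycle that the degree condition guarantees. Our main theorem shows that this holds graph by graph, for all large degrees.

**Theorem 1.1.** *There are $\gamma>0$ and $d_0$ such that every $n$-vertex $d$-regular graph $G$ with $d\ge d_0$ satisfies*
$$2^{\operatorname{circ}(G)-n/d^\gamma}\le\operatorname{Cyc}(G)\le2^{\operatorname{circ}(G)+n/d^\gamma}.$$
*In particular, if $G$ is Hamiltonian, then $\operatorname{Cyc}(G)\ge2^{(1-d^{-\gamma})n}$.*

At the exponential scale, then, Dirac's condition is needed in the Erdős–Faudree problem only to supply one Hamilton cycle. Other theorems on long cycles in regular graphs become counting theorems in the same way.

- Gruslys and Letzter [10] partition a regular graph of linear degree into at most $q$ cycles. This recovers the staircase exponent $n/q$, though not the leading coefficient $q$.
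- There are $2^{(1-o(1))n}$ cyclic subsets in 2-connected regular graphs with $d\ge n/3$, by Jackson [12], and in 3-connected regular graphs with $d\ge n/4$, by Kühn, Lo, Osthus and Staden [15].
- The same holds in every connected vertex-transitive graph whose degree tends to infinity, by Ma and Zhao [19].

The error term is best possible apart from the value of $\gamma$. Let $d$ be even and take a long cycle with $m$ vertices. For each of its vertices $v$, take a copy of $K_{d+1}$, delete a matching of size $(d-2)/2$, and join $v$ to the ends of that matching. This graph is $d$-regular, its circumference is $m=n/(d+2)$, and it has only $O(2^dm)$ cyclic subsets.

Regularity cannot be replaced by large minimum degree. The join of a clique on $\eta n$ vertices and a path on $(1-\eta)n$ vertices is Hamiltonian, but has only $2^{O(\eta\log(1/\eta))n}$ cyclic subsets.

We can also say where the cyclic subsets lie. Part (ii) below gives, at the exponential scale and for approximate sizes, the size-sensitive estimates asked for in [18].

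**Theorem 1.2.** *In the setting of Theorem 1.1, let $U$ be the vertex set of a longest cycle.*

1. *(i) For every $p\in[0,1]$, with probability at least $1-e^{-\sqrt n}$, a $p$-random subset of $U$ differs from some cyclic subset in at most $n/d^{2\gamma}$ vertices.*
2. *(ii) For every integer $0\le k\le|U|$, the number of cyclic subsets of size $k\pm n/d^{2\gamma}$ is $\binom{|U|}{k}2^{\pm n/d^\gamma}$.*

Both theorems follow from a structural result. Any system of disjoint paths of equal, moderate length that all touch a given cycle is close to a single cycle.

**Theorem 1.3.** *There are $a>0$ and $d_0$ such that the following holds for $d\ge d_0$ and integers $1\le L\le d^a$. Let $C$ be a cycle in an $n$-vertex $d$-regular graph $G$. Let $\mathcal P$ be a family of disjoint paths, each having $L$ vertices and meeting $C$. Then $G$ has a cycle $C'$ with*
$$|E(C')\,\triangle\,E(\mathcal P)|\le20n/L^{1/10}.$$

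Theorem 1.3 also counts the cycles themselves. Regular Dirac graphs have $((1+o(1))d/e)^n$ Hamilton cycles, by Cuckler and Kahn [5]. Haythorpe [11] conjectured a lower bound of this form for all Hamiltonian regular graphs; his precise bound fails for $d=5,6,7$ [9]. For almost spanning cycles the asymptotic count always holds.

**Corollary 1.4.** *Let $G$ be a Hamiltonian $d$-regular graph on $n$ vertices, where $d\to\infty$. Every subgraph with maximum degree at most two and $o(n)$ components differs from a cycle in $o(n)$ edges. Moreover, $G$ has $((1+o(1))d/e)^n$ cycles, and the same estimate holds for cycles of length $(1-o(1))n$.*

The arguments of [6, 18] use the structure of dense graphs. In sparse graphs, spanning or almost spanning cycles have been found under expansion or connectivity assumptions [1, 4, 7, 17, 19]. We have no such assumption. Our graph may consist of many pieces of different sizes and large girth, held together only by the given cycle. That cycle may also use every vertex, leaving no room for rerouting. The main difficulty is to free most of its vertices while keeping its route through the graph.

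Section 2 outlines the proof. Section 3 constructs the connecting structures, and Section 4 uses them to reroute a cycle. Sections 5 and 6 prove a thinning theorem for cycles. Section 7 proves Theorem 1.3, Section 8 derives the counting results, and Section 9 lists some questions.

## 2. Proof overview

Let $C$ be a cycle in an $n$-vertex graph and let $X$ be a vertex set. Write $\partial_CX$ for the number of edges of $C$ with exactly one end in $X$. A cycle $C'$ is an *$\eta$-modification of $C$ at $X$* if
$$|E(C')\setminus E(C)|\le\eta n\qquad\text{and}\qquad|V(C)\setminus(V(C')\cup X)|\le\eta n.$$
Note that $|V(C')\setminus V(C)|$ and $\partial_{C'}X-\partial_CX$ are both at most $|E(C')\setminus E(C)|$.

Fix $K=10^7$ and $c=K^{-3}$. Most of the paper is devoted to the following theorem.

**Theorem 2.1 (Thinning).** *There is $D_0$ such that the following holds for $D\ge D_0$. Let $C$ be a cycle in an $n$-vertex graph $G$ of maximum degree at most $D$, and let $\partial_CX\le nD^{-1/10}$. Then there is a $D^{-c}$-modification $C'$ of $C$ at $X$ with*
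$$\sum_{v\in X\cap V(C')}d(v)\le D^{1-c}n.$$

### Hubs

A hub is a subgraph that can join any paths ending at its terminals into one cycle. We show that roughly regular graphs contain hubs with many terminals relative to their size, whatever their girth. If the vertices off $C$ span enough edges, we place hubs among them and attach the ends of many intervals of $C$ to terminals. Linear algebra over $\mathbb F_2$ then shows that almost all these intervals can be deleted at once.

Hubs play a role similar to the linking structures in [7]. We merge them using two edge-disjoint spanning trees, an argument due to Jaeger [13] and Catlin [2]. Contracting stars to increase the degree is familiar from work on minors, such as [16].

### Making room

To obtain vertices off $C$, we repeatedly remove a small set with a much larger neighbourhood. If neighbourhoods are clustered along $C$, two crossing chords suffice, as in the work of Girão, Kittipassorn and Narayanan [8].

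Otherwise we contract long intervals of $C$. Either there is a local rerouting, or the contracted graph has a much larger degree. In the latter case we apply Theorem 2.1 to it by induction, and the larger degree makes the error negligible. A different iteration over scales appears in [19, 20].

### Inserting and counting

Theorem 2.1 reduces a cycle to a sparse skeleton with almost the same neighbourhood. We join the paths of $\mathcal P$ into long chains and insert the chains into the skeleton using hubs. Taking $\mathcal P$ inside a random set gives the lower bound on $\operatorname{Cyc}(G)$. Taking subfamilies of one fixed path system gives the upper bound.

**Notation.** An *interval* of a cycle is a subpath, and $|I|$ is its number of vertices. We write $d(v,S)$ for the number of neighbours of $v$ in $S$, and $x=y\pm z$ for $|x-y|\le z$. We often use the following count without comment: if the maximum degree is at most $D$, then at most $|Z|/\lambda$ vertices have $\lambda D$ or more neighbours in a set $Z$.

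We also need two sampling facts.

**Lemma 2.2.** *Let $G$ be an $n$-vertex graph of maximum degree at most $D$, where $D\ge10^{100}$.*

1. *(i) Let $H\subseteq G$, and let $p_0,\dots,p_3\ge0$ sum to $1$. There is a partition $V_0,\dots,V_3$ of $V(G)$ with $d(v,V_i)=p_id(v)\pm D^{2/3}$ for all $v$ and $i$, both in $G$ and in $H$.*
2. *(ii) Let $0<p\le1/2$, and let $S$ be covered by disjoint parts of size at most $3\sqrt D$. There are disjoint unions of parts $X,X'$ with $|X\cup X'|\le4pn$ such that all but $nD^{-1/4}$ vertices $v$ have $p\,d(v,S)\pm D^{0.9}$ neighbours in each of $S\cap X$ and $S\cap X'$.*

*Proof.* For (i), assign the vertices independently. By Hoeffding's inequality, the condition at $v$ fails with probability at most $16e^{-2D^{1/3}}$. This event depends on at most $D^2$ others, so the local lemma applies.

For (ii), put each part independently in $X$ or in $X'$, with probability $p$ each. Each degree has variance at most $3D^{3/2}$, so a given vertex fails with probability at most $6D^{-0.3}$. Apply Markov's inequality to the number of failures and to $|X\cup X'|$. ∎

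## 3. Hubs with many terminals

A *hub* in $G$ is a pair $(X,T)$ with $T\subseteq X\subseteq V(G)$ and the following property. Let $M$ be any non-empty set of disjoint pairs from $T$, regarded as new edges. Then $G[X]$ contains disjoint paths, with no inner vertex in $T$, whose ends are exactly the vertices covered by $M$ and which form a single cycle together with $M$. The vertices of $T$ are the *terminals*.

The aim of this section is the following proposition. Its bounds do not depend on the order of the graph.

**Proposition 3.1.** *Let $s\ge100$ be an integer, $0<\alpha\le s^{-30}$ and $D\ge\alpha^{-100}$. Every graph with $N\ge1$ vertices, maximum degree at most $D$ and at least $\alpha DN$ edges contains a hub $(X,T)$ with $|T|\ge s$ and $|X|\le\alpha^{-2}|T|$.*

Four facts are immediate from the definition.

- A subdivided clique is a hub, with its branch vertices as terminals.
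- Terminals may be forgotten.
- A terminal may be moved along a path that otherwise avoids the hub.
- A hub in a minor of $G$ lifts to a hub in $G$, with any one vertex of each terminal's branch set as the new terminal.

Given disjoint hubs, a *link* is a path that joins two distinct terminals and otherwise avoids the hubs. Disjoint links define a multigraph whose vertices are the hubs.

**Lemma 3.2.** *Consider disjoint hubs and a non-empty family of disjoint links.*

1. *(i) If the multigraph of links is connected and has all degrees even, then the links can be joined into one cycle by paths inside the hubs, with no terminal as an inner vertex. Here the links may use edges outside $G$.*
2. *(ii) If the links lie in $G$ and form two edge-disjoint spanning trees, then the hubs and links together form a hub. Its terminals are those not used by the links.*

*Proof.* For (i), an Euler tour joins the links into a cycle using auxiliary edges, each between two terminals of one hub. Take the hubs in turn. Deleting the auxiliary edges at a hub leaves paths that pair up its used terminals. The definition of a hub reconnects these paths into one cycle.

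For (ii), regard the pairs of $M$ as links. Add the first tree, and then a subset of the second tree that makes all degrees even. Now apply (i). ∎

We use the following consequence of the Nash-Williams–Tutte theorem.

> **(NW)** A multigraph with $m\ge1$ vertices and at least $km$ non-loop edges has a subgraph on at least two vertices with $k$ edge-disjoint spanning trees.

The next lemma creates one additional terminal.

**Lemma 3.3.** *Let $x,y$ be terminals of a hub $(X,T)$, and let $uxbyw$ be a path with $u,b,w\notin X$. Then $X\cup\{u,b,w\}$ is a hub with terminal set $(T\setminus\{x,y\})\cup\{u,b,w\}$.*

*Proof.* If $M$ covers at most two of $u,b,w$, join these to distinct neighbours in $\{x,y\}$ and use the old hub.

Otherwise we may assume by symmetry that $ub\notin M$. Use the path $uxb$ and the edge $wy$. The two pairs containing $u$ and $b$ merge into one, and we obtain a non-empty set of pairs from $T\setminus\{x\}$. The old hub completes this set to a cycle without using $x$. ∎

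*Proof of Proposition 3.1.* We use induction on $N$, for all $\alpha$ and $D$ at once. By passing to a subgraph, assume that the minimum degree is at least $\alpha D$. Put
$$p=\alpha^6,\qquad y=\lfloor D^{1/5}\rfloor,\qquad Y=\lceil\alpha^{-3}y\rceil.$$
Lemma 2.2(i) gives a partition in which every vertex has between $\alpha pD/2$ and $2pD$ neighbours in $V_0$, and at least $\alpha D/4$ neighbours in each of $V_1,V_2,V_3$. In particular, $|V_0|\ge\alpha pN/2$.

**Step 1: contracting stars.** Take a maximal family of disjoint stars, each with its centre in $V_1$ and $y$ leaves in $V_0$. Let $Z$ be the uncovered part of $V_0$. An unused vertex of $V_1$ has fewer than $y$ neighbours in $Z$, so
$$|Z|\,\alpha D/4\le yN+2pD|V_0|/y.$$
Hence $|Z|\le\alpha|V_0|/100$, and the number $N'$ of stars satisfies $\alpha pN/(4y)\le N'\le|V_0|/y$.

Call a star $B$ *wide* for another star $A$ if at least $s$ leaves of $A$ have a neighbour among the leaves of $B$. Suppose that $y^2$ stars are wide for some $A$. Assign them greedily to distinct pairs of leaves of $A$ adjacent to them. Some wide star cannot be assigned, so all pairs among some $s$ leaves have already been assigned. This gives a subdivision of $K_s$ with at most $2s^2$ vertices, which is the required hub.

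We may therefore assume that wide pairs carry at most $y^3|V_0|$ edges of $G[V_0]$. At most $y|V_0|$ edges lie within the leaf sets, and at most $2pD|Z|$ meet $Z$. Thus at least $\alpha pD|V_0|/5$ edges of $G[V_0]$ remain, with fewer than $s^2$ between any two stars.

Let $G'$ be the simple graph on the stars defined by these edges. Put $D'=2pDy\ge D^{1.1}$ and $\alpha'=\alpha^{1.1}$. Then $G'$ has maximum degree at most $D'$ and at least $\alpha D'N'/(10s^2)\ge2\alpha'D'N'$ edges.

Take a maximal family of disjoint hubs in $G'$, each with at least $s$ terminals and at most $(\alpha')^{-2}$ vertices per terminal. By induction, at most $\alpha'D'N'$ edges avoid these hubs, so they cover at least $\alpha'N'$ stars. If there are $m$ hubs with $t$ terminals in total, then
$$m\le t/s,\qquad t\ge(\alpha')^3N'\ge\alpha^{11}N/y.\tag{3.1}$$
Their stars contain at most $2y\alpha^{-2.2}t\le tY/2$ vertices of $G$.

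**Step 2: attaching threads.** A *thread* for a terminal star is a path on $Y$ vertices of $V_2$ whose first vertex is adjacent to a leaf of that star. We greedily find disjoint threads for at least $t/2$ terminal stars.

Suppose that fewer have been found, and let $Z$ now denote their union. The leaves of the terminal stars without threads have at least
$$\frac{(ty/2)(\alpha D/4)}{2pD}=\frac{\alpha^{-5}ty}{16}$$
neighbours in $V_2$. Repeatedly delete vertices of degree less than $Y$ from $G[V_2\setminus Z]$, and let $Z'$ be the deleted set. Then $|Z'|\alpha D/4\le2Y|Z'|+D|Z|$, so
$$|Z|+|Z'|\le9tY/\alpha<\alpha^{-5}ty/16.$$
One of the neighbours therefore survives, and it starts a new thread.

Lift the hubs to $G$. Forget the terminals without threads, and move each remaining terminal to the first vertex of its thread.

**Step 3: merging.** A *bridge* is a path $xbx'$ with $b\in V_3$ and with $x,x'$ on threads of different hubs. It extends along these threads to a link. Call bridges *independent* if they share no thread and no middle vertex. To *spend* a bridge is to exclude its threads and its middle vertex from further use.

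Let $m'$ be the current number of hubs. While there are $2m'$ independent bridges, (NW) and Lemma 3.2(ii) let us merge some $j\ge2$ hubs by spending $2(j-1)$ bridges. When this stops, spend a maximal independent family of bridges as well.

At most $2m$ bridges are spent in total, so at least $t/2-4m\ge t/4$ threads remain. No unspent vertex of $V_3$ has neighbours on remaining threads of two different hubs.

**Step 4: creating terminals.** Consider paths $xbx'$ in which $b\in V_3$ is unspent and $x,x'$ have the same position $i<Y$ on two remaining threads. Take a maximal disjoint family of these paths, of size $r$.

A vertex of $V_3$ that is neither spent nor used has at most one unused neighbour in each position $i<Y$ of the remaining threads. Counting edges to $V_3$ gives
$$\Bigl(\frac{t(Y-1)}4-2r\Bigr)\frac{\alpha D}4\le(r+2m)D+YN.$$
By (3.1), it follows that $r\ge\alpha tY/20$.

Process these paths in increasing order of $i$. For each one, advance the two terminals along their threads to position $i$. They belong to the same hub, so Lemma 3.3 applies, with $u,w$ in position $i+1$.

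We finish with at most $m$ hubs. Together they have at least $r$ terminals and at most $2tY+r\le41r/\alpha$ vertices. Summing over these hubs,
$$\sum\bigl(|T|-s-\alpha^2|X|\bigr)\ge r-t-41\alpha r>0.$$
One of them satisfies both required inequalities. ∎

## 4. Rerouting through hubs

We next show that intervals of a cycle can be deleted when their ends have access to a dense graph off the cycle.

Let $\delta>0$ be sufficiently small, $D\ge\delta^{-10^5}$ and $\ell=\lceil\delta^{-300}\rceil$. Let $G$ have $n$ vertices and maximum degree at most $D$. Let $C$ be a cycle on a subset of $V(G)$, whose edges need not belong to $G$. Put
$$R=V(G)\setminus V(C),\qquad R_1=\{v\in R:d(v,R)\ge\delta D\}.$$

A *site* is an interval of $C$ with disjoint initial and final segments, called its *wings*. Each wing must have at most $\ell$ vertices and send at least $\delta\ell D$ edges to $R_1$. To *open* a site is to choose one vertex in each wing and delete the edges and inner vertices of the subpath of the site between them.

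**Proposition 4.1.** *Given disjoint sites, one can open all but at most $\delta n/\ell$ of them and restore a single cycle by adding at most $\delta n$ edges of $G$. All added vertices lie in $R$.*

We first attach hubs to the wings.

**Lemma 4.2.** *There are at most $\delta^2n/\ell$ disjoint hubs in $G[R]$, of total order at most $\delta^{10}n$, such that all but at most $\delta n/(2\ell)$ wings can be assigned distinct adjacent terminals.*

*Proof.* Put $s=\lceil\delta^{-3}\rceil$ and $\alpha=\delta^{100}$. Consider families of disjoint hubs in $G[R]$, each with at least $s$ terminals and at most $2\alpha^{-2}$ vertices per terminal, together with an assignment of all terminals to distinct adjacent wings. Take a maximal one, and let $Z$ be its vertex set. Each wing has at least $\delta\ell$ vertices, so there are at most $n/(\delta\ell)$ terminals. This gives the bounds on $|Z|$ and on the number of hubs.

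Suppose that more than $\delta n/(2\ell)$ wings are unassigned, and let $Q$ be their union. At least $\delta^2n/4$ vertices of $R_1$ have at least $\delta^2D/4$ neighbours in $Q$. Discard those in $Z$ and those with at least $\delta D/2$ neighbours in $Z$. This leaves a set $R_2$ of size at least $\delta^2n/5$.

At least $\delta^3Dn/20$ edges of $G[R\setminus Z]$ meet $R_2$. These edges contain a graph $H$ of minimum degree at least $\delta^3D/20$. Apply Lemma 2.2(i) with $p_0=\delta^7/\ell$ and $p_1=\delta^3/\ell$. The subgraph of $H$ induced by $V_0$ is non-empty and has all degrees between $\delta^3p_0D/40$ and $2p_0D$. Proposition 3.1 gives a hub in it.

A terminal outside $R_2$ has at least $\delta^3p_1D/40\ge2p_0D$ neighbours in $R_2\cap V_1$, and every vertex has at most $2p_0D$ neighbours in $V_0$. By Hall's theorem, these terminals can be moved to distinct neighbours in $R_2\cap V_1$.

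Each terminal now sends at least $\delta^2D/4$ edges to unassigned wings, and each wing receives at most $3\ell p_1D=3\delta^3D$ of these edges. Hall's theorem assigns the terminals to distinct unassigned wings. This contradicts maximality. ∎

*Proof of Proposition 4.1.* Take the $m$ hubs from Lemma 4.2 and discard the sites with an unassigned wing. Each remaining site defines an edge, possibly a loop, between the hubs assigned to its wings.

Repeatedly contract a subgraph on at least two vertices that has nine edge-disjoint spanning trees. By (NW), this partitions the hubs into classes, each with nine edge-disjoint spanning trees, so that fewer than $9m$ sites join different classes. Discard those sites too.

We treat the classes one at a time. After each class we have a single cycle in which the sites of later classes are intact. Fix a class $W$ that contains a site. Number its sites $1,\dots,q$ along the current cycle. Let $a_i,b_i\in\mathbb F_2^W$ be the unit vectors of the hubs assigned to the first and second wings of site $i$, and put $e_i=a_i+b_i$.

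**Claim.** *There are two edge-disjoint spanning trees $S_1,S_2$ on $W$ such that no two sites in $S_1\cup S_2$ are cyclically consecutive.*

*Proof of claim.* Let $E$ be a union of $2k$ edge-disjoint spanning trees, partitioned into sets of size at most two. Consider the associated partition matroid and the $k$-fold union of the graphic matroid. In both, every $A\subseteq E$ has rank at least $|A|/2$. The matroid intersection theorem gives a common independent set of size $|E|/2=k(|W|-1)$. This is a union of $k$ edge-disjoint spanning trees that uses at most one edge from each set.

Start with eight trees avoiding site $q$. Apply this observation with the pairs $\{1,2\},\{3,4\},\dots$, and then with the pairs $\{2,3\},\{4,5\},\dots$. ∎

Sites will be opened at vertices adjacent to their assigned terminals. The remaining arcs of the cycle then extend to links. Identify a link with the sum of the unit vectors of its two hubs.

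Open every site outside $S_1\cup S_2$. For $i\in S_1$, both neighbouring sites are now open; put $u_i=b_{i-1}+a_{i+1}$. If site $i$ stays closed, then $u_i$ is a link. If it is opened, then $u_i+e_i$ is the sum of two links.

The vectors $e_i$ with $i\in S_1$ form a basis of the even-weight subspace of $\mathbb F_2^W$. Since $e_i=u_i+(u_i+e_i)$, we can replace them one at a time by $u_i$ or $u_i+e_i$ and keep a basis. Open or close the sites of $S_1$ accordingly. The links then span the even-weight subspace, so their multigraph is connected, whatever we do on $S_2$.

Finally, open a subset of $S_2$ so that the vectors $e_i$ of all open sites sum to zero. The multigraph of links then has all degrees even, and Lemma 3.2(i) gives a single cycle.

Over all classes, at most $\delta n/(2\ell)+11m\le\delta n/\ell$ sites stay closed, and at most $2\delta^{10}n$ edges are added. ∎

## 5. Making room

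We prove Theorem 2.1 by induction on $n$. In this section and the next, assume that it holds for all graphs with fewer than $n$ vertices and all $D\ge D_0$. Let $G$ have $n$ vertices and maximum degree at most $D\ge D_0$. Every requirement on $D_0$ will be independent of $n$.

Let $C$ be a cycle of $G$, and let $\Gamma$ be a set of edges of $G$, each with at least one end on $C$. An *arc* is an ordered pair $(v,w)$ with $vw\in\Gamma$ and $v\in V(C)$. Its *tail* is $v$ and its *head* is $w$. In this section,
$$D^{-1/100}\le\alpha\le D^{-c},\qquad\delta=\alpha^{10}.$$

**Proposition 5.1.** *There is a cycle $C'$ with at most $nD^{-1/10}$ edges outside $C$ such that $U=V(C)\setminus V(C')$ has at most $\alpha n$ vertices, and all but at most $2\alpha Dn$ edges of $\Gamma$ have an arc $(v,w)$ with $d_\Gamma(w,U)\ge\delta D$.*

For $U\subseteq V(C)$, define
$$\operatorname{gain}(U)=\sum_{w\in V(G)}\min\{d_\Gamma(w,U),\delta D\}.$$
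A *move* is a cycle $C'\subseteq C\cup\Gamma$ for which $U=V(C)\setminus V(C')$ is non-empty and
$$\operatorname{gain}(U)\ge\alpha^7D|U|,\qquad|E(C')\setminus E(C)|\le D^{-1/10}|U|.$$
The proposition follows by iterating the next lemma.

**Lemma 5.2.** *If $|\Gamma|\ge\alpha Dn$, then there is a move.*

*Proof.* Put
$$k=\lceil\sqrt D\rceil,\quad D_1=\lceil D^{1/c}\rceil,\quad z=D_1^2,\quad y=D_1^5,\quad Y=D_1^7,\quad\beta=\alpha^5.$$
The *gap* of an arc $(v,w)$ is the least $g\le|C|/4$ such that $w$ has at least $k$ $\Gamma$-neighbours among the $g$ vertices following $v$, and at least $k$ among the $g$ vertices preceding $v$. If there is no such $g$, the gap is infinite. An arc is *long* if its gap exceeds $Y$, and *short* otherwise. We use two observations.

**(A)** *If $I$ is an interval with $|I|\le r\le|C|/4$, then each vertex is the head of at most $2k$ arcs with tail in $I$ and gap greater than $r$.* Indeed, among $2k+1$ such arcs, the one with the middle tail would have gap at most $r$.

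**(B)** *Let $\Lambda$ be a set of at least $\theta Dn$ arcs. Call $v\in V(C)$ rich if every interval $I\ni v$ contains the tails of at least $\theta D|I|/4$ arcs of $\Lambda$. Then at least $\theta Dn/2$ arcs of $\Lambda$ have rich tails.* Indeed, a minimal cover of the other vertices by violating intervals covers each vertex at most twice.

**Case (a): at least $\alpha Dn/2$ edges have only short arcs.** For each such edge, choose an arc with the largest gap. These gaps lie in at most $\log_2Y+1\le1/(2\alpha)$ dyadic ranges. So for some $x\le|C|/4$, at least $\alpha^2Dn$ chosen arcs have gap in $(x/2,x]$. Apply (B) to these arcs, and take one of them, $(v,w)$, with a rich tail. Let $g$ be its gap.

Orient $C$ so that the $k$th $\Gamma$-neighbour $v'$ of $w$ after $v$ is at distance $g$ from $v$. Let $J$ be the interval strictly between $v$ and $v'$. There are three possibilities.

- If $w\notin V(C)$ or $w\in J$, replace the interval from $v$ to $v'$ by $vwv'$.
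- Otherwise the arc $(w,v)$ has gap at most $x$, so $v$ has a $\Gamma$-neighbour $w^-$ at most $x$ steps before $w$. If the intervals $[v,v']$ and $[w^-,w]$ are disjoint, delete their edges and inner vertices, and add $vw^-$ and $v'w$.
- If these two intervals meet, then $w$ follows $v'$ at distance at most $x$. Replace the interval from $v$ to $w$ by the edge $vw$.

In each case we obtain a cycle with at most two new edges. The removed set $U$ contains $J\setminus\{w\}$ and satisfies $k-2\le|U|\le2x$.

Since $v$ is rich, $J\setminus\{w\}$ contains the tails of at least $\alpha^2Dg/4-3D\ge\alpha^2Dx/10$ arcs with gap greater than $x/2$. By (A), each head occurs in at most $6k\le\delta D$ of them. Hence $\operatorname{gain}(U)\ge\alpha^2D|U|/20$, and we have a move.

**Case (b): there are at least $\alpha Dn/2$ long arcs.** Here $|C|\ge4Y$, since otherwise (A) would allow at most $16kn$ long arcs. Apply (B) to the long arcs, and let $\Lambda$ consist of those with rich tails. Then $|\Lambda|\ge\alpha Dn/4$. By (A) and (B):

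**(C)** *An interval $I$ containing a tail of $\Lambda$ contains the tails of at least $\alpha D|I|/8$ long arcs. In any interval of order at most $Y$, at most $2k$ long arcs with tails there have the same head.*

Partition $C$ into *small blocks*, which are intervals of order between $z$ and $2z$. Group these into *large blocks*, each made of between $y/z$ and $2y/z$ consecutive small blocks.

Call an arc $(v,w)\in\Lambda$ *inner* in either of two situations:

- $w\notin V(C)$;
- $v$ and $w$ lie in distinct small blocks $A$ and $B$, and $A$ has $\Gamma$-neighbours in $B$ on both sides of $w$.

A *junction* consists of three inner arcs $(v_1,w),(v_2,w),(v_3,w)$ whose tails lie in distinct large blocks. Its *parts* are the small blocks $A_i\ni v_i$ and the small block $B\ni w$, where $B=\{w\}$ if $w\notin V(C)$. The next claim shows that a junction can simulate an edge between two of its tails.

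**Claim 5.3.** *Let $\widehat C$ be a cycle containing an auxiliary edge $v_1v_2$. Suppose that, for $i=1,2$, it meets $A_i$ exactly in a subpath from $v_i$ to an end of $A_i$, where it leaves along $C$. Suppose also that it either avoids $B$ or contains $B$ as a subpath. Then the auxiliary edge can be eliminated by adding two edges of $\Gamma$ and changing the cycle only within $A_1\cup A_2\cup B$.*

*Proof of claim.* If $\widehat C$ avoids $B$, use $v_1wv_2$.

Otherwise orient $\widehat C$ so that $v_2$ follows $v_1$. Choose $w_1\in B$ traversed before $w$ with a $\Gamma$-neighbour $u_1\in A_1$. Choose $w_2\in B$ traversed after $w$ with a $\Gamma$-neighbour $u_2\in A_2$. Delete $v_1v_2$ and the part of $B$ between $w_1$ and $w_2$. Extend or shorten the path in each $A_i$ so that it ends at $u_i$. We now have a path from $u_2$ to $w_1$ and a path from $w_2$ to $u_1$. The edges $u_1w_1$ and $u_2w_2$ join them into one cycle. ∎

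For junctions with disjoint parts, this operation can be applied successively. Fix a maximal family $\mathcal J$ of junctions with pairwise disjoint parts, in which tails of different junctions are at distance at least $z/\alpha^2$ along $C$.

A *$z$-graph* is a simple graph on the small blocks in which adjacent blocks are joined by an arc of $\Lambda$. A *$y$-graph* is a simple graph on the large blocks in which every edge is assigned its own junction from $\mathcal J$, with a tail in each end of that edge. Both kinds of graph must have maximum degree at most $D_1$.

**Claim 5.4.** *If, for $x=z$ or $x=y$, some $x$-graph has at least $\beta D_1n/x$ edges, then there is a move.*

*Proof of claim.* There are $n'\le n/x$ blocks, each of order between $x$ and $4x$. Call a block *good* if it contains a tail of $\Lambda$ and has degree at least $\beta D_1/2$ in the $x$-graph. Every edge has an end containing a tail of $\Lambda$, so there are at least $\beta n/(2x)$ good blocks. By (C), they contain the tails of at least $\alpha\beta Dn/16$ long arcs.

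Divide the blocks into groups of between $D_1$ and $2D_1$ consecutive blocks. Each group has at most $Y$ vertices. Select each group independently with probability $\delta$. Let $X$ be the union of the selected blocks, and $U_0$ the union of the selected good blocks.

Let $Z_w$ count the long arcs with head $w$ and tail in $U_0$, and put $\mu_w=\mathbb EZ_w\le\delta D$. By (C), $\mathbb EZ_w^2\le\mu_w^2+2k\mu_w\le2\delta D\mu_w$. Since $\min\{Z,b\}\ge Z-Z^2/(4b)$, we obtain
$$\mathbb E\operatorname{gain}(U_0)\ge\tfrac12\sum_w\mu_w\ge\alpha^6\delta Dn/32.$$
Also $\mathbb E|X|\le\delta n$. We may therefore fix a selection with
$$\operatorname{gain}(U_0)\ge\alpha^7D(|X|+\delta n).$$

Add the cycle $C^*$ of consecutive blocks to the $x$-graph. At most $n'/D_1$ edges of $C^*$ join a selected block to an unselected one. Since $n'<n$, we may apply Theorem 2.1 with degree bound $D_1+2$. As $(D_1+2)^{-c}\le1/D$, it gives a cycle of blocks that

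- has at most $n'/D$ edges outside $C^*$;
- misses at most $n'/D$ unselected blocks;
- contains at most $3n'/(\beta D)$ selected good blocks.

Lift this cycle to $G$ as follows. Represent each edge of $C^*$ by the corresponding edge of $C$. Represent every other edge by an arc of $\Lambda$ if $x=z$, and by an auxiliary edge between tails of its junction if $x=y$. Inside each visited block, use the subpath between the two resulting ends. Parts of distinct junctions are disjoint, so Claim 5.3 eliminates all the auxiliary edges.

The resulting cycle has at most $2n/D$ new edges. Its removed set $U$ satisfies
$$|U_0\setminus U|+|U\setminus X|=O\bigl(n/(\beta D)\bigr)\le n/\sqrt D.$$
Thus $\operatorname{gain}(U)\ge\alpha^7D(|X|+\delta n/2)\ge\alpha^7D|U|$. Moreover $|U|\ge\operatorname{gain}(U)/D\ge nD^{-1/5}$, which gives the required bound on new edges. This is a move. ∎

We may now assume that Claim 5.4 does not apply. Take a maximal $z$-graph. Fewer than $2\beta n/z$ of its blocks have degree $D_1$, and they meet at most $8\beta Dn$ arcs. By (C), at most $2kn$ long arcs lie within a small block.

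By maximality, every other arc of $\Lambda$ with its head on $C$ joins adjacent blocks of the $z$-graph. If such an arc from $A$ to $B$ is not inner, then its head is the first or last $\Gamma$-neighbour of $A$ in $B$. There are at most $4D\cdot\beta D_1n/z\le\beta Dn$ arcs of this kind. Hence at least $\alpha Dn/5$ arcs are inner.

Each junction of $\mathcal J$ prevents at most $7zD/\alpha^2$ arcs from being used in a further junction. If $|\mathcal J|<\alpha^4n/z$, then some head has at least $\alpha D/6>4k$ available inner arcs. By (C), their tails meet three large blocks, contradicting the maximality of $\mathcal J$. Therefore
$$|\mathcal J|\ge\alpha^4n/z.$$

Now take a maximal $y$-graph. At most $4\beta n/z$ junctions have a tail in a block of degree $D_1$, and at most $D_1n/y$ junctions are assigned to edges. By maximality, the three large blocks of every other junction form a triangle. There are at most $D_1^2n/y=n/(D_1z)$ triangles. It follows that two junctions have their tails in the same three large blocks.

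Write these tails as $v_i$ and $v_i'$ for $i=1,2,3$. In two of the blocks they occur in the same order, so we may assume that $v_1$ precedes $v_1'$ and $v_2$ precedes $v_2'$. Delete the edges and inner vertices of $[v_1,v_1']$ and $[v_2,v_2']$, and add auxiliary edges $v_1v_2$ and $v_1'v_2'$. This gives one cycle. Eliminate both auxiliary edges by Claim 5.3.

Let $I$ be the longer of the two intervals, so that $z/\alpha^2\le|I|\le Y$. The removed set $U$ contains all but at most $12z$ vertices of $I$, and $|U|\le3|I|$. By (C),
$$\operatorname{gain}(U)\ge\alpha D|I|/8-12zD\ge\alpha D|U|/48.$$
There are at most four new edges, so this is a move. ∎

*Proof of Proposition 5.1.* We make moves successively. Let $U$ be the set of vertices of the original cycle removed so far. Call an edge of $\Gamma$ *active* if neither end has been removed or added so far, and it has no arc $(v,w)$ with $d_\Gamma(w,U)\ge\delta D$.

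While there are at least $\alpha Dn$ active edges, apply Lemma 5.2 to them and the current cycle. A removed vertex never returns. Each move increases
$$\sum_w\min\{d_\Gamma(w,U),2\delta D\}$$
by at least its gain, and this sum never exceeds $2\delta Dn$. The moves therefore remove at most $2\alpha^3n$ vertices and add at most $2\alpha^3nD^{-1/10}$ edges in total.

At the end, fewer than $\alpha Dn$ edges are active, and at most $4\alpha^3Dn$ edges meet a removed or added vertex. Every other edge of $\Gamma$ has the required arc. ∎

## 6. Proof of the thinning theorem

We first remove the vertices of $X$ that already have many neighbours off the cycle.

**Lemma 6.1.** *Let $D^{-1/K}\le\eta\le D^{-c}$ and $\partial_CX\le\eta^Kn$, and put $F=V(G)\setminus V(C)$. There is an $\eta$-modification $C'$ of $C$ at $X$ with*
$$\sum_{v\in X\cap V(C')}d(v,F)\le\eta Dn.$$

*Proof.* We may assume that $n\ge\eta D$, since otherwise $C'=C$ works. Put $\alpha=\eta^2$, $\delta=\alpha^{10}$ and $\ell=\lceil\delta^{-300}\rceil$.

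Apply Proposition 5.1 to the edges between $V(C)$ and $F$, obtaining a cycle $C_1$. Each of these edges has just one arc, and its head lies in $F$. Define $R_1$ for $C_1$ as in Section 4. At most $nD^{-1/10}$ vertices of $F$ lie on $C_1$, so all but $3\alpha Dn$ of these edges have their head in $R_1$.

Choose disjoint intervals of $C_1$ of order $\ell$ inside $X$, covering all but at most $\ell(\partial_{C_1}X+1)\le\alpha n$ vertices of $X\cap V(C_1)$. Make an interval a site if it sends at least $\alpha\ell D$ edges to $R_1$. As its wings, take the shortest initial and final segments that send at least $\delta\ell D$ edges to $R_1$. Each sends at most $2\delta\ell D$ such edges, so the wings are disjoint.

Apply Proposition 4.1 to obtain $C'$. It is an $\eta$-modification of $C$ at $X$. A vertex of $X\cap V(C_1)\cap V(C')$ is uncovered, or lies in an interval that is not a site, in a wing, or in a closed site. These vertices send at most $(2\alpha+5\delta)Dn$ edges to $R_1$. The two steps add at most $2\delta n$ vertices. The required sum is therefore at most $(5\alpha+7\delta)Dn\le\eta Dn$. ∎

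*Proof of Theorem 2.1.* Put
$$\varepsilon=D^{-c},\quad\alpha=\varepsilon^2,\quad\delta=\alpha^{10},\quad\eta=\alpha^{11},\quad\eta'=\eta^{2K}.$$
We may assume that $n\ge\varepsilon D$ and $|C|\ge\varepsilon n$, since otherwise $C'=C$ works. This also starts the induction.

**Step 1: room at one end of most edges.** Apply Proposition 5.1 to the edges of $G[V(C)]$, obtaining $C_1$. Let $S$ be the set of vertices with at least $\delta D$ neighbours off $C_1$. Then $V(C)\setminus S$ spans at most $2\alpha Dn$ edges.

Let $S'$ be the set of vertices with at least $\alpha D$ neighbours in $S\cap V(C_1)$. A vertex outside $S\cup S'$ has all but at most $(\alpha+\delta)D$ of its neighbours in $V(C_1)\setminus S$. Consequently,
$$\sum_{v\in V(C)\setminus(S\cup S')}d(v)\le7\alpha Dn.\tag{6.1}$$

**Step 2: room at the other end.** Partition $C_1$ into intervals of order between $\sqrt D$ and $3\sqrt D$. By Lemma 2.2(ii), there is a union $X'$ of these intervals, with $|X'|\le4\alpha n$, such that all but $\alpha n$ vertices of $S'$ have at least $\delta D$ neighbours in $S\cap X'$.

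Since $\partial_{C_1}X'\le n/\sqrt D\le(\eta')^Kn$, Lemma 6.1 gives an $\eta'$-modification $C_2$ of $C_1$ at $X'$. This cycle contains at most $\eta'n/\delta$ vertices of $S\cap X'$ and at most $\eta'n$ vertices off $C_1$. Hence all but $2\alpha n$ vertices of $S\cup S'$ have at least $\delta D/2$ neighbours off $C_2$.

**Step 3: removing $X$.** We have $\partial_{C_2}X\le2nD^{-1/10}+\eta'n\le\eta^Kn$. Lemma 6.1 gives an $\eta$-modification $C'$ of $C_2$ at $X$. At most $2\eta n/\delta=2\alpha n$ vertices of $X\cap V(C')$ have $\delta D/2$ or more neighbours off $C_2$.

The three steps add at most $\alpha n$ edges and remove at most $6\alpha n$ vertices outside $X$. So $C'$ is an $\varepsilon$-modification of $C$ at $X$. Combining the estimates above with (6.1),
$$\sum_{v\in X\cap V(C')}d(v)\le(7+2+2+1)\alpha Dn\le\varepsilon Dn.$$
This completes the induction. ∎

## 7. Turning paths into a cycle

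*Proof of Theorem 1.3.* Put $a=c/20$ and
$$\varepsilon=L^{-1/10},\quad\theta=d^{-c/10},\quad\delta=\theta^5,\quad\ell=\lceil\delta^{-300}\rceil,\quad t=\lceil\ell/(\theta^4L)\rceil.$$
Then $\theta\le\varepsilon^{20}$ and $tL\le2\ell/\theta^4\le\sqrt d$. We may assume that $\varepsilon<1/10$ and $|C|>\varepsilon n/L$, since otherwise $C'=C$ works.

**Step 1: a sparse skeleton.** Partition $C$ into intervals of order between $\sqrt d$ and $3\sqrt d$. Let $M$ be a union of intervals given by Lemma 2.2(ii), with $S=V(C)$ and $p=\theta$. Apply Theorem 2.1 with $X=V(G)\setminus M$. Since $G$ is regular, we obtain a cycle $C_0$ with
$$|V(C_0)\triangle M|\le2\theta^{10}n,\qquad|C_0|\le5\theta n.$$
All but $\theta^8n/2$ vertices have at most $2\theta d$ neighbours on $C_0$. Also, with at most $\theta^7n$ exceptions,
$$d(w,V(C))\ge\theta d\quad\Longrightarrow\quad d(w,V(C_0))\ge\theta^2d/2.\tag{7.1}$$
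As $|C|>2\theta n$, at least $\theta n$ vertices satisfy the left side. In particular, $|C_0|\ge\theta^2d/2>2\ell$.

Apply Lemma 2.2(ii) again, with $S=V(G)$ and $p=\varepsilon$. This time the parts are the paths of $\mathcal P$ and the remaining single vertices. Delete $V(C_0)$ from the two resulting sets, and call them $Q$ and $Q'$. Then
$$\text{all but }\theta^8n\text{ vertices have at least }\varepsilon d/2\text{ neighbours in each of }Q\text{ and }Q'.\tag{7.2}$$
Discard the paths that meet $Q\cup Q'\cup V(C_0)$. They contain at most $5\varepsilon n$ vertices.

**Step 2: forming chains.** A *chain* is a path
$$v\,r_1P_1'\,r_2P_2'\cdots r_tP_t'$$
with *anchor* $v\in V(C_0)$, with $r_1\in Q'$, and with $r_2,\dots,r_t\in Q$. Here the $P_i'$ are subpaths of distinct undiscarded paths $P_i\in\mathcal P$, and $|P_i'|\ge(1-2\varepsilon)L$ for $i\ge2$.

Take a maximal family of disjoint chains that use distinct paths of $\mathcal P$ and whose anchors are more than $\ell$ apart on $C_0$. There are at most $n/(tL)\le\theta^4n/\ell$ chains.

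**Claim.** *Fewer than $\varepsilon n/L$ undiscarded paths are unused.*

*Proof of claim.* Suppose otherwise. Call a vertex of $C_0$ *available* if it is more than $\ell$ steps from every anchor. At most $3\theta^4n$ vertices of $C_0$ are unavailable.

Let $Z$ consist of the vertices with no available neighbour, together with the used vertices of $Q'$. By (7.1), all but $7\theta^2n$ vertices of $Z$ have fewer than $\theta d$ neighbours on $C$. Thus $\sum_{u\in V(C)}d(u,Z)\le2\theta dn$. By (7.2), all but $5\theta n/\varepsilon\le5\varepsilon^9n/L$ vertices of $C$ have a neighbour in $Q'\setminus Z$. Every path meets $C$, so all but this many paths contain such a vertex.

At most $n/L$ vertices of $Q$ are used. Hence all but $5\varepsilon^9n$ vertices have at least $\varepsilon d/4$ unused neighbours in $Q$. All but $5\varepsilon^8n/L$ paths have one such vertex among their first $\lceil\varepsilon L\rceil$ vertices and another among their last $\lceil\varepsilon L\rceil$ vertices. Fix these two vertices as the *ports* of the path.

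At least $\varepsilon n/(2L)$ unused paths have both properties. Starting with these paths and the unused vertices of $Q$, repeatedly delete

- a vertex of $Q$ adjacent to at most $2t$ ports of surviving paths;
- a path having a port with fewer than $t$ surviving neighbours in $Q$.

When a path is deleted, one of its ports has already lost at least $\varepsilon d/5$ neighbours. Each deleted vertex accounts for at most $2t$ such losses. Since $\varepsilon^2dn/(10L)>2tn$, some path survives.

Enter a surviving path from an available anchor through a vertex of $Q'\setminus Z$, and follow it to a port. From there, go through a new surviving vertex of $Q$ to a port of a new surviving path, and follow that path to its other port. The two deletion rules ensure that this can be repeated until $t$ paths are used. This gives another chain, contradicting maximality. ∎

**Step 3: inserting the chains.** Orient $C_0$. For each anchor $v$, replace the edge from $v$ to its successor $v^+$ by the chain, followed by an auxiliary edge to $v^+$. Call the resulting cycle $\widehat C$, and define $R_1$ for it as in Section 4.

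For each chain, consider the interval formed by its last $\ell$ vertices and the next $\ell$ vertices of $\widehat C$, with these two halves as wings. These intervals are disjoint.

At most $\theta^{10}n$ vertices of $Q'$ lie on $\widehat C$. By (7.2), all but $2\theta^8n$ vertices have at least $\varepsilon d/4$ neighbours off $\widehat C$. Therefore all but $\theta^7n$ vertices have at least $\varepsilon d/8$ neighbours in $R_1$. It follows that all but $2\theta^7n/\ell$ of our intervals are sites.

Apply Proposition 4.1. Opening a site deletes its auxiliary edge. At most $2\delta n/\ell$ chains keep their auxiliary edges. Each of these chains is still intact, so we replace it and its auxiliary edge by the original edge $vv^+$. The result is a cycle $C'$ of $G$.

It remains to count edges. We lose at most $5\varepsilon n$ edges of $\mathcal P$ on discarded paths, $\varepsilon n$ on unused paths, and $2\varepsilon n$ by shortening the paths $P_i$ with $i\ge2$. The first paths of the chains, the wings and the removed chains account for at most $n/t+\theta^4n+4\theta n$ more. The cycle $C'$ has at most $5\theta n+2n/L+\delta n$ edges outside $\mathcal P$. The total is less than $20\varepsilon n$. ∎

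## 8. Counting cyclic subsets and cycles

Throughout this section, $G$ is an $n$-vertex $d$-regular graph with $d$ large. Put
$$L=\lfloor d^a\rfloor,\qquad\varepsilon=L^{-1/10},\qquad\gamma=a/40,\qquad\zeta=d^{-2\gamma}.$$
Then $63\varepsilon\le\zeta$. The number of sets within Hamming distance $3\zeta n$ of a given vertex set is at most
$$2^{O(\zeta\log(1/\zeta))n}=2^{o(n/d^\gamma)}.\tag{8.1}$$

We cover random sets by paths using the standard method of matching consecutive random layers; see, for example, [17].

**Lemma 8.1.** *Let $S$ be a $p$-random subset of $V(G)$. One can choose disjoint $L$-vertex paths in $G[S]$ so that the expected number of uncovered vertices of $S$ is at most $n/L$.*

*Proof.* Split $S$ uniformly at random into layers $V_1,\dots,V_L$, and put $\rho=p/L$. Two consecutive layers are joined by $\rho^2dn$ edges in expectation. By Hoeffding's inequality, a given vertex has more than $\rho d+d^{2/3}$ neighbours in a given layer with probability at most $e^{-2d^{1/3}}$.

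Delete such vertices and apply Kőnig's edge-colouring theorem. This gives a matching between the two layers of expected size at least $\rho n-2d^{-1/3}n$. The union of the $L-1$ matchings consists of paths, and every path with fewer than $L$ vertices contains a vertex missed by one of the matchings at its layer. In expectation, these short paths cover at most $4L^2d^{-1/3}n\le n/L$ vertices. ∎

*Proof of Theorems 1.1 and 1.2.* By Theorem 1.3, any family $\mathcal P$ of disjoint $L$-vertex paths that all meet one cycle satisfies
$$|V(\mathcal P)|\le\operatorname{circ}(G)+21\varepsilon n.\tag{8.2}$$

**Upper bounds.** By Lemma 8.1 with $p=1$, fix disjoint $L$-vertex paths covering all vertices outside a set $W$ of size at most $n/L$. For any cycle, form the union of $W$ and the paths that meet the cycle. This set contains the cycle, and by (8.2) it has at most $\operatorname{circ}(G)+22\varepsilon n$ vertices. There are at most $2^{n/L}$ such sets. Allowing for the at most $n^2$ cyclic sets of size less than three, we obtain
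$$\operatorname{Cyc}(G)\le2^{\operatorname{circ}(G)+24\varepsilon n}.$$

Let $U$ be the vertex set of a longest cycle. Enlarge or shrink each of the containing sets above to a fixed set of size $|U|$. The vertex set of any cycle of length $k\pm\zeta n$ is then within distance $3\zeta n$ of a $k$-subset of one of these fixed sets. With (8.1), this proves the upper bound in Theorem 1.2(ii).

**Random subsets.** Let $S$ be a $p$-random subset of $V(G)$. Apply Lemma 8.1 to $S$ and to its complement. Let $W$ now be the total uncovered set, so $\mathbb E|W|\le2n/L$. Let $\mathcal P$ consist of the paths in the two systems that meet $U$. They cover $U\setminus W$, so (8.2) gives
$$|V(\mathcal P)\setminus U|\le21\varepsilon n+|W|.$$

Apply Theorem 1.3 to the paths of $\mathcal P$ that lie in $S$. The vertex set of the resulting cycle differs from their union in at most $40\varepsilon n$ vertices. It therefore differs from $S\cap U$ in at most $61\varepsilon n+2|W|$ vertices.

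The distance from $S\cap U$ to the family of cyclic subsets thus has expectation at most $62\varepsilon n$. Changing one vertex changes this distance by at most one. By the bounded differences inequality, it exceeds $63\varepsilon n$ with probability at most $e^{-2\varepsilon^2n}\le e^{-\sqrt n}$. This proves Theorem 1.2(i).

**Lower bounds.** Taking $p=1/2$, at least half of all subsets of $U$ are within distance $\zeta n$ of a cyclic subset. By (8.1), this gives the lower bound in Theorem 1.1.

Taking $p=k/|U|$, the random subset of $U$ has size exactly $k$ with probability at least $1/(n+1)$. So at least half of the $k$-subsets of $U$ are within distance $\zeta n$ of a cyclic subset. Another use of (8.1) gives the lower bound in Theorem 1.2(ii). ∎

*Proof of Corollary 1.4.* Let $F\subseteq G$ have maximum degree at most two and $m$ components. For any $L'\le d^a$, we can cut $F$ into $L'$-vertex paths while losing at most $mL'+n/L'$ edges. Every path meets a Hamilton cycle. If $m=o(n)$, let $L'$ tend to infinity slowly and apply Theorem 1.3. This proves the first assertion.

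Let $A$ be the adjacency matrix of $G$. By Brégman's theorem, the number of cycles is at most
$$\operatorname{per}(A+I)\le((d+1)!)^{n/(d+1)}=((1+o(1))d/e)^n.$$

By the Egorychev–Falikman theorem, $\operatorname{per}A\ge(d/e)^n$. Christoph, Draganić, Girão, Hurley, Michel and Müyesser [3] proved that a uniformly random cycle-factor of a $d$-regular digraph has $O(n\log d/d)$ cycles in expectation. So at least half of the permutations counted by $\operatorname{per}A$ have $O(n\log d/d)$ cycles. Forgetting orientations gives $(d/e)^ne^{-o(n)}$ spanning subgraphs $F$ with maximum degree at most two and this many components.

With $L'=L$, each such $F$ differs in at most $\zeta n$ edges from a cycle, which has length $(1-o(1))n$. A given cycle is this close to at most $e^{O(\zeta n\log d)}=e^{o(n)}$ edge sets. The lower bound follows. ∎

## 9. Concluding remarks

In a regular graph of large degree, the circumference determines the exponential rate of the number of cyclic subsets. We have not tried to optimise $\gamma$, and the example in the introduction shows that $\gamma\le1$. Is the true error term in Theorem 1.1 of order $n/d^{1-o(1)}$?

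Some lower bound on the degree is necessary. A ladder with each end closed by a copy of $K_4$ minus an edge is cubic and Hamiltonian, but has only $O(n^2)$ cycles. What is the least $d$ for which all Hamiltonian $d$-regular graphs have exponentially many cyclic subsets?

Finally, our estimates concern exponents. They do not settle the questions on exact minimizers raised in [18].
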